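# Equations of state of trapped one-dimensional Bose gases beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact leading correction to the Yang–Yang density profile of a trapped 1D Bose gas, for every repulsive coupling, positive temperature and chemical potential. The correction follows from one function of state, which we give in closed form in terms of the Yang–Yang solution. We prove that including it reduces the pointwise error of the local density approximation from second to fourth order in the inverse size of the trap.

## 1. Introduction

A trapped gas samples many chemical potentials at once, so a single density profile can reveal an entire equation of state (EoS). The 1D Bose gas (1DBG) is a natural test of this idea, because its uniform EoS is known exactly. In units $\hbar=2m=k_{\rm B}=1$, its Hamiltonian is

$$
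H=\sum_j\left[-\partial_j^2+V(x_j)\right]+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}
$$

Lieb and Liniger solved the case $V=0$ [1]. Yang and Yang found its thermodynamics [2], later proved in [3]. Write $\beta=1/T$, $z=e^{\beta\mu}$ and $\int_k=\int dk/2\pi$, and let all kernels act with this measure. The pressure $P$ and density $n_{\rm YY}=\partial_\mu P$ follow from

$$
\phi=\ln z-\beta k^2+KL,\qquad L=\ln(1+e^{\phi}),\qquad \beta P=\int_kL, \tag{2}
$$

where $K(k,p)=2c/[c^2+(k-p)^2]$.

Salces-Carcoba *et al.* [4] imaged individual 1DBGs and found agreement with this EoS. Their comparison assumes the local density approximation (LDA), $n(x)\approx n_{\rm YY}(\mu_0-V(x))$.

The closest study of the error in this step is by Riggio *et al.* [5]. At $T=0$ they assumed a gradient expansion and expressed its coefficients as sums over form factors. They evaluated these analytically for $c\to0$ and $c\to\infty$, and one of them numerically in between. At $T>0$, the zero-wavenumber limit of the density correlator is known exactly [6], but it only reproduces the LDA. The spatial structure of the correlator has been obtained analytically at low density [7] and through order $1/c^2$ [8]. Dispersive terms have also been studied in generalized hydrodynamics [9]. To our knowledge, no closed expression for the correction to the LDA was known at general coupling and temperature.

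Here we prove that, in a trap of size $1/\lambda$,

$$
n(x)=n_{\rm YY}-V''(x)\,\partial_\mu\mathcal M+\tfrac12V'(x)^2\,\partial_\mu^2\mathcal M+O(\lambda^4), \tag{3}
$$

with all functions of state evaluated at $\mu_0-V(x)$. Our main result is the exact formula (14) for $\mathcal M$.

In Sec. 2 we relate $\mathcal M$ to an auxiliary partition function, which we compute exactly in Sec. 3. We give the results in Sec. 4 and conclude in Sec. 5. Two appendices complete the proof.

## 2. Clusters

We consider the grand canonical gas with $V(x)=V_1(\lambda x)$, where $V_1\in C^\infty[-1,1]$, and hard walls at $\pm1/\lambda$. By shifting $\mu_0$ we take $V\ge0$. In this section the fugacity $z$ is small and complex.

The Feynman–Kac formula represents the partition function $\Xi$ by Brownian strands $\omega_j(\tau)$, $0\le\tau\le\beta$, joined into loops by a permutation. Each strand has weight $ze^{-\int V(\omega_j)d\tau}$. Each pair has weight $e^{-2c\int\delta(\omega_i-\omega_j)d\tau}$, which lies in $[0,1]$ and equals one unless the two ranges overlap.

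We use Theorem 1 of [10]. Suppose that a loop measure $\varrho$ and pair factors $1+\zeta$, with $|1+\zeta|\le1$, satisfy

$$
\int d|\varrho|(\omega')\,|\zeta(\omega,\omega')|\,e^{A(\omega')}\le A(\omega).
$$

Then $\ln\Xi$ is an absolutely convergent sum over connected clusters, and the clusters rooted at $\omega$ have absolute weight at most $e^{A(\omega)}$.

We take $A$ to be the number of strands of a loop plus its diameter. Even with $\varrho$ replaced by $e^A\varrho$, the left side is at most $A(\omega)\sum_{m\ge1}(C|z|)^m$. On a disc $|z|\le z_0$ the expansion therefore converges with exponential moments of cluster size and diameter.

Let $\langle\cdot\rangle_N$ denote the integral over $N$-strand clusters of the uniform gas, modulo translations. Define

$$
X(\tau)=\frac1N\sum_j\omega_j(\tau),\qquad \bar X=\int_0^\beta\frac{d\tau}\beta X(\tau),\qquad S=\int_0^\beta\frac{d\tau}\beta\sum_j(\omega_j-\bar X)^2 .
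$$

Then $\beta P=\sum_Nz^N\langle1\rangle_N$, and we set

$$
\mathcal M=\sum_Nz^N\langle S\rangle_N. \tag{4}
$$

Differentiating $\ln\Xi$ with respect to $V$ gives

$$
n(x)=\sum_Nz^N\Big\langle\int_0^\beta\frac{d\tau}{\beta}\sum_i e^{-\sum_j\int_0^\beta V(x+\omega_j(\tau')-\omega_i(\tau))\,d\tau'}\Big\rangle_N .
$$

At fixed $\lambda x\in(-1,1)$ the walls contribute exponentially little, and the moment bounds justify Taylor expansion to any order in $\lambda$. Odd orders vanish by reflection symmetry.

With $y=\omega_i(\tau)-\bar X$, the exponent through second order is $-\beta[NV-NyV'+(S+Ny^2)V''/2]$. Summing over $i$ and averaging over $\tau$ turns $1,y,y^2$ into $N,0,S$. A cluster thus contributes

$$
e^{-\beta NV}\left[N-\beta NS\,V''+\tfrac12\beta^2N^2S\,V'^2\right].
$$

This proves (3) for $|z|\le z_0$, with $\mathcal M$ defined by (4).

To compute $\mathcal M$ we reduce it to an equal-time quantity. The interactions depend only on relative coordinates. Hence $X(\tau)$ is an independent Brownian loop of variance rate $2/N$, and $N(X-\bar X)^2$ has mean $\beta/6$. By invariance under shifts of $\tau$,

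$$
\mathcal M=M_0+\frac{\beta^2P}6,\qquad M_0=\sum_Nz^N\Big\langle\sum_jy_j^2\Big\rangle_N,\qquad y_j=\omega_j(0)-X(0). \tag{5}
$$

Now let $H_0$ be (1) on the whole line with $V=0$, and put

$$
Z_a={\rm Tr}\big[z^Ne^{-a\sum_j|x_j|}e^{-\beta H_0}\big],\qquad a>0.
$$

Since $\int dX\sum_j(|X+y_j|-|X|)=\sum_jy_j^2$, we have

$$
\ln Z_a=\frac2a\sum_N\frac{z^N}N\langle1\rangle_N-aM_0+O(a^2). \tag{6}
$$

The exponential weight is useful because it only shifts the rapidities on each half-line.

## 3. Determinants

Let $h(k,p)=k-p+ic$, $f(k,p)=h(k,p)/(k-p)$ and $\Delta(k)=\prod_{i<j}(k_i-k_j)$. When an argument of $f$ or $h$ is a set, a product over that set is understood. On $x_1<\dots<x_N$, the Bethe functions and their completeness relation [11, 12] are

$$
\Phi_k(x)=\sum_{\pi\in S_N}\prod_{i<j}f(k_{\pi i},k_{\pi j})\,e^{i\sum_jk_{\pi j}x_j},\qquad
e^{-\beta H_0}(x,x)=\frac1{N!}\int_{k_1\cdots k_N}\frac{e^{-\beta\sum k_j^2}\,|\Phi_k(x)|^2}{\prod_{i\ne j}f(k_i,k_j)}. \tag{7}
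$$

We need two published identities. The first is Gaudin's half-line overlap [11]. For real $p$ and ${\rm Im}\,v_j>0$,

$$
\int_{0<x_1<\dots<x_n}\Phi_v\overline{\Phi_p}\,dx=G_n(v|p):=\frac{i^n\,h(v,p)}{\Delta(v)\Delta(-p)}\det\frac1{(v_j-p_l)(v_j-p_l+ic)}. \tag{8}
$$

By reflection, the overlap of $\Phi_u$ and $\Phi_p$ on the negative half-line is $G_m(p|u)$. The second identity is the summation lemma in Sec. 6.1 of [13], in our normalization:

$$
\sum_{\substack{p=p_-\sqcup p_+\\|p_-|=m}}f(p_+,p_-)\,G_m(p_-|u)\,G_n(v|p_+)=(-1)^mf(p,u)\,G_{m+n}(u-ic,v|p). \tag{9}
$$

From now on, a function $g(x)$ of position also denotes the operator with kernel $g(k,p)=\int g(x)e^{i(k-p)x}dx$. Thus $K=e^{-c|x|}$. With $\theta$ the step function and $b=1-e^{-a|x|}$, define

$$
g_\pm=\theta(\pm x)\,e^{-a|x|}(1-K),\qquad U_{\pm\pm}=\frac{Kb}{|x|},\qquad U_{\pm\mp}=\theta(\pm x)\frac{Kb^2}{|x|}.
$$

**Proposition.** *As a power series in $z$,*

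$$
Z_a=\sum_N\frac{z^N}{N!}\sum_{\sigma\in\{\pm\}^N}\int_{k_1\cdots k_N}e^{-\beta\sum_jk_j^2}\,\det\big[g_{\sigma_j}(k_j,k_l)\big]\,e^{\frac12\sum_{j,l}U_{\sigma_j\sigma_l}(k_j,k_l)}. \tag{10}
$$

*Proof.* Split the coordinates at the origin. Then $\Phi_k=\sum f(k_-,k_+)\Phi_{k_-}\Phi_{k_+}$, summed over partitions of $k$. The weight $e^{-a\sum|x_j|}$ replaces the last two factors by $\Phi_u\Phi_v$, where $u=k_--ia$ and $v=k_++ia$.

Split $\overline{\Phi_k}$ in the same way. The integral over $x$ is then $f(k_-,k_+)$ times the left side of (9) at $p=k$. Listing $k_-$ first and using (8), the right side of (9) equals

$$
\frac{(ic)^{-N}\,h(k,u)\,h(v,k)}{\Delta(u)\Delta(v)\,h(v,u)\,\Delta(-k)}\det\big[g_{\sigma_j}(k_j,k_l)\big].
$$

The measure in (7) supplies $(ic)^N\Delta(k)\Delta(-k)/h(k,k)$. All Vandermonde factors cancel, leaving the determinant times

$$
\frac{h(k_-,k_+)\,h(k,u)\,h(v,k)}{h(v,u)\,h(k,k)} .
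$$

This contains a factor $(c+a-iq)/(c-iq)$ for each ordered pair of equal sign, including $j=l$, where $q=k_j-k_l$. For each pair with $\sigma_j=+$ and $\sigma_l=-$ it contains

$$
\frac{(c+a-iq)^2}{(c-iq)(c+2a-iq)}.
$$

Frullani's integral identifies the logarithm of the product with the exponent in (10). ∎

Let $\mathbb E$ denote Wick contraction of two fields $\xi_\pm(k)$ with covariance $U$, in the spirit of Korepin's dual fields [14]. Then (10) reads

$$
Z_a=\mathbb E\,e^{F},\qquad F=\ln\det\big(1+e^{\phi_+}g_++e^{\phi_-}g_-\big),\qquad \phi_\pm=\ln z-\beta k^2+\xi_\pm. \tag{11}
$$

Since $U=O(a)$ and $F=O(1/a)$, the expansion in $a$ is a loop expansion. Related one-species integrals occur in gauge theory, where the leading order gives equations of Yang–Yang type [15] and the next order has been computed [16]. By (6), we need the two-loop term of the two-species integral.

## 4. Results

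Let $\nu=1/(1+e^{-\phi})$ be the Yang–Yang occupation and $\bar\nu=1-\nu$. Primes on functions of $k$ denote $\partial_k$. The symmetric dressed kernel $R$ solves

$$
R=K+K\nu R . \tag{12}
$$

From it we form

$$
J(k,p)={\rm PV}\!\int_q\frac{\bar\nu(q)R(q,p)}{k-q},\qquad t(k)=\tfrac12\nu'(k)+\nu(k)J(k,k). \tag{13}
$$

We write $\partial_1J$ for the derivative in the first argument.

**Theorem.** *Fix $c>0$, $T>0$, $\mu_0\in\mathbb R$ and $V_1\in C^\infty[-1,1]$. As $\lambda\to0$, the density obeys (3), uniformly for $\lambda x$ in compact subsets of $(-1,1)$, with*

$$
\boxed{\begin{aligned}
\mathcal M={}&\int_k\Big[\nu\bar\nu\Big(\frac{R(k,k)^2}4-\frac{\phi''}{12}\Big)-\nu\,\partial_1J(k,k)\Big]+\int_k\!\int_pt(k)R(k,p)t(p)\\
&+\int_k\!\int_p\nu(k)\nu(p)R(k,p)\Big[\frac{\bar\nu(k)\bar\nu(p)R(k,p)^2}{12}-J(k,p)J(p,k)-\frac{J(k,p)-J(p,k)}{k-p}\Big].
\end{aligned}} \tag{14}
$$

*Proof.* Section 2 proves (3) at small fugacity with $\mathcal M$ given by (4). Appendix A shows that (4) and (14) have the same Taylor series in $z$.

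For every $z\ge0$, equation (2) has a solution with $KL$ bounded [2]. The operator $K$ has norm one on bounded functions and $\sup\nu<1$. So this solution is unique and $1-K\nu$ is invertible. By the implicit function theorem, $KL$ and $R$ are analytic in $z$ near $[0,\infty)$.

The functions $R(\cdot,p)$ and their derivatives are bounded and integrable, uniformly in $p$. Hence $J$ has bounded derivatives. Since $\nu$ has Gaussian decay, (14) converges and is analytic near $[0,\infty)$. Appendix B uses this to extend (3) from small $z$ to every $z>0$. ∎

Once the Yang–Yang equation is solved, evaluating (14) requires only the linear equation (12) and quadratures. Two limits can be compared with independent results.

**Dilute gas.** In the expansion of (14) through $z^2$, the kernels with denominator $[(k-p)^2+c^2]^3$ cancel. What remains is

$$
\mathcal M=\frac{\beta^2P}6+z^2\int dx\,\rho(x)\left[\frac{e^{-c|x|}-1+c|x|}{c^2}-\frac{x^2}4\right]+O(z^3),\qquad \rho(x)=\frac{e^{-x^2/2\beta}}{4\pi\beta}. \tag{15}
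$$

Independently, the two-body propagator gives the cluster weight $\rho(r)-2c\int_0^\infty e^{-cy}\rho(r+y)\,dy$ at separation $r>0$. Its integral against $r^2/2$ reproduces (15) for every $c$.

**Strong coupling.** At fixed $\mu$ and $T$,

$$
R=R_0+O(c^{-3}),\qquad J=-R_0\tilde\nu(k)+\frac{k-p}{c^2}+O(c^{-3}),
$$

where $R_0=(2/c)\big(1+(2/c)\int_k\nu\big)$ and $\tilde\nu(k)={\rm PV}\int_q\nu(q)/(k-q)$. The Hilbert transform identity $\int_k\nu\tilde\nu^2=\frac1{12}\int_k\nu^3$ gives

$$
\mathcal M=\frac\beta6\int_k\nu\bar\nu+\frac{R_0}2\int_k\!\int_p\left[\frac{\nu(k)-\nu(p)}{k-p}\right]^2-\frac1{c^2}\int_k\Big(\nu^2-\frac23\nu^3\Big)+O(c^{-3}). \tag{16}
$$

Taking $c\to\infty$ and then $T\to0$ yields $\mathcal M=1/(12\pi k_F)$, with $k_F=\sqrt\mu$. The coefficients of $V''$ and $V'^2$ in (3) become $1/(24\pi k_F^3)$ and $1/(32\pi k_F^5)$. Both agree with the hard-core values in [5].

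**Measured equations of state.** Equation (3) gives the systematic error made when a profile is read as $n(\mu,T)$, and it introduces no fit parameter. For a dilute gas in a harmonic trap, the relative error is $(\hbar\omega/k_{\rm B}T)^2(V/k_{\rm B}T-1)/12$. This is negligible for the trap of [4], where $\hbar\omega/k_{\rm B}\approx0.6$ nK. Formula (14) provides the corresponding estimate in degenerate and strongly correlated gases.

Multiplying (3) by $-V'$ and integrating corrects the pressure reconstruction of Ho and Zhou [17]:

$$
-\int_{x_1}^{x_2}nV'\,dx=\Big[P+\tfrac12V'^2\,\partial_\mu\mathcal M\Big]_{x_1}^{x_2}+O(\lambda^4). \tag{17}
$$

In particular, the pressure difference inferred between two extrema of the potential has no second-order error.

## 5. Conclusions

We derived the LDA for the thermal 1DBG from its Hamiltonian, pointwise, and determined its leading correction exactly at all couplings and positive temperatures. Although the trap breaks integrability, this correction is fixed by the Yang–Yang solution of the uniform gas.

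The theorem concerns the grand canonical ensemble with uniform $c$. A position-dependent coupling, such as that in the tube of [4], adds gradient terms that we have not computed. We also do not claim that the remainder is uniform as $T\to0$ or $c\to0$.

## Appendix A. Two-loop expansion

We work at an arbitrary fixed order in $z$. The factors that multiply the determinant in (10) form a Schwartz function that is smooth in $a$. In position space, each trace in $F$ is therefore an integral over a closed walk with rapidly decaying steps. It has an asymptotic expansion in $a$ that starts no earlier than $1/a$. Each Wick contraction costs a factor $a$, so only finitely many terms contribute to each coefficient. The rearrangements below are identities between these coefficients.

Write $\phi_\pm=\phi+\psi_\pm$, so that $\psi_\pm=\xi_\pm-KL$. Put $w=e^\phi$, $\bar\theta=1-\theta$ and $u\cdot v=\int_kuv$. Only walks far from the origin contribute at order $1/a$, so

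$$
F=\frac1a\sum_\pm\Lambda[\phi+\psi_\pm]+F_0[\psi_+,\psi_-]+aF_1[\psi_+,\psi_-]+\dots,\qquad \Lambda[\phi]=-\int_k{\rm Li}_2(-e^\phi).
$$

The first four derivatives of $\Lambda$ are $L$, $\nu$, $\nu\bar\nu$ and $\nu\bar\nu(1-2\nu)$. The fields will have variance $O(a)$. We therefore need $F_0$ through second order in $\psi$, and $F_1$ at $\psi=0$.

### A.1. Determinant at zero field

Let $g_0=e^{-a|x|}$. At $\psi=0$,

$$
F=\ln\det(1+wg_0)+\ln\det\big[1-(1+wg_0)^{-1}wKg_0\big].
$$

In the second term, $K$ confines the walk near the origin. We may thus substitute $g_0=1-a|x|+\dots$ and $(1+wg_0)^{-1}w=\nu+a\nu|x|\nu+\dots$. This term becomes

$$
\ln\det(1-\nu K)+a\,{\rm Tr}\big[|x|\nu R\bar\nu\big]+O(a^2).
$$

The argument leading to (6) shows that the first term is $2\Lambda/a-aM_F+O(a^2)$. Here $M_F$ is the analogue of $M_0$ for closed $N$-step walks with weight $(-1)^{N-1}/N$.

The steps are exchangeable and sum to zero. Hence the integral of $\sum_jy_j^2$ is $N(N+1)/12$ times that of one squared step. The latter integral is $(N-1)\int_k\phi'^2w^N$. Summing over $N$,

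$$
M_F=\frac1{12}\int_k\phi'^2\big[\nu\bar\nu(1-2\nu)-\nu\big]=-\frac1{12}\int_k\phi''\nu\bar\nu-\frac1{12}L'\cdot KL'-\frac{\beta^2P}6. \tag{A1}
$$

The second equality uses $L'=\nu\phi'$, equation (2) and integration by parts. Thus

$$
F_1[0,0]=-M_F+{\rm Tr}\big[|x|\nu R\bar\nu\big]. \tag{A2}
$$

### A.2. Field dependence

Take $\psi_+=\psi$ and $\psi_-=0$. Put $g=g_++g_-$, $\Gamma=g(1+wg)^{-1}$ and $\eta=w(e^\psi-1)$. The change in $F$ is

$$
{\rm Tr}[\eta\theta\Gamma]-\tfrac12{\rm Tr}\big[(\eta\theta\Gamma)^2\big]+O(\psi^3).
$$

Split $\Gamma=\Gamma_0+\Gamma_1$, with $\Gamma_0=g_0(1+wg_0)^{-1}$. In the term with two factors $\Gamma_0$, replace one $\theta$ by $1-\bar\theta$.

Any trace containing $\Gamma_1$, or both $\theta$ and $\bar\theta$, is confined near the origin. There we may set $a=0$, which gives $\Gamma_0=\bar\nu$ and $\Gamma_1=-\bar\nu R\bar\nu$.

The remaining traces contain one factor $\theta(x_1)$ and no $K$. Integrating such a walk over translations gives

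$$
\frac1{Na}-\frac1N\sum_j(x_j-x_1)+O(a).
$$

Multiplication by a step acts as $i\partial_k$ on that step's weight. The constant term of ${\rm Tr}[\theta g_0(wg_0)^{N-1}\eta]$ is therefore $-\frac i2\int_k(w^{N-1})'\eta$. Summing with signs $(-1)^{N-1}$ gives $\frac i2\int_k\nu'\eta$, whose linear part is $\frac i2\nu L'\cdot\psi$.

The terms of this kind that are quadratic in $\psi$ also contain exactly one $k$-derivative. Their contractions vanish under $k\to-k$, so we omit them.

With $s=\nu(e^\psi-1)$ and $B=-\theta\bar\nu R$, we obtain

$$
F_0=\ln\det(1-\nu K)+\tfrac i2\nu L'\cdot\psi+{\rm Tr}\big[sB-s\theta sB-\tfrac12sBsB+\tfrac12s\theta s\bar\theta\big]+O(\psi^3). \tag{A3}
$$

The kernels here are

$$
\theta(k,p)=\pi\delta(k-p)+{\rm PV}\frac i{k-p},\qquad B(k,p)=-\tfrac12\bar\nu(k)R(k,p)-iJ(k,p). \tag{A4}
$$

### A.3. Contractions

We remove the linear term $L\cdot(\psi_++\psi_-)/a$ using

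$$
\mathbb E\big[e^{j\cdot\xi}\mathcal G(\xi)\big]=e^{j\cdot Uj/2}\,\mathbb E\,\mathcal G(\xi+Uj).
$$

Since $b+b^2/2=a|x|-a^3|x|^3/3+O(a^4)$, the resulting constant, together with $2\Lambda/a$, is

$$
\frac{2\Lambda-L\cdot KL}a-\frac a3L'\cdot KL'+O(a^2). \tag{A5}
$$

Applying $z\partial_z$ to the first term and comparing with (6) recovers $\beta P=\int_kL$.

After the shift, $\psi_\pm$ has mean $\mp\frac{ia}2KL'+O(a^2)$ and covariance $aK-\frac{a^2}2|x|K+O(a^3)$. The cross-covariance is $O(a^2)$. Neither it nor the mixed terms of $F_0$ contribute before order $a^2$. The two signs contribute equally by reflection, so we treat $\psi=\psi_+$ and double the result.

Next we absorb the quadratic term $\int_k\nu\psi^2/2a$. It contributes

$$
-\tfrac12\ln\det(1-\nu K)-\frac a4{\rm Tr}\big[|x|\nu R\big]-\frac a8L'\cdot(R-K)L'. \tag{A6}
$$

To leading order, it changes the covariance to $aR$ and the mean to $\bar\psi=-\frac{ia}2RL'$. The logarithmic determinants from the two signs cancel that in (A3), as (6) requires.

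Put $r(k)=R(k,k)$. The linear part of (A3) and the self-contraction of the cubic term of $\Lambda/a$ combine into the vertex

$$
\chi=\tfrac i2\nu L'+\nu B(k,k)+\tfrac12\nu\bar\nu r=i\big(\tfrac12L'-t\big).
$$

Its contribution is

$$
\chi\cdot\bar\psi+\frac a2\chi\cdot R\chi=\frac a8L'\cdot RL'-\frac a2t\cdot Rt. \tag{A7}
$$

The remaining contractions follow from (A4) and $\mathbb E\,s(k)s(p)=a\Pi(k,p)+O(a^2)$, where $\Pi=\nu R\nu$. We also use

$$
{\rm Tr}[s\theta s\bar\theta]=\int_0^\infty x\,\hat s(x)\hat s(-x)\,dx,\qquad \hat s(x)=\int_ks\,e^{ikx}.
$$

All imaginary parts are odd in the rapidities and integrate to zero. Table 1 lists the complete result.

**Table 1.** Contributions of one sign to the coefficient of $a$ in $\ln Z_a$.

| Origin | Contribution |
|---|---|
| (A6) and (A7) | $-\frac14{\rm Tr}[\lvert x\rvert\nu R]+\frac18L'\cdot KL'-\frac12t\cdot Rt$ |
| Quartic vertex | $\frac18\int_k\nu\bar\nu(1-2\nu)r^2$ |
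| Two cubic vertices joined by three lines | $\frac1{12}\int_k\int_p\Pi\,\bar\nu(k)\bar\nu(p)R^2$ |
| $\psi^2$ part of ${\rm Tr}[sB]$ | $-\frac14\int_k\nu\bar\nu r^2$ |
| $-{\rm Tr}[s\theta sB]$ | $\frac14\int_k\nu^2\bar\nu r^2+\frac12\int_k\int_p\Pi\,\frac{J(k,p)-J(p,k)}{k-p}$ |
| $-\frac12{\rm Tr}[sBsB]$ | $\int_k\int_p\Pi\,[\frac12J(k,p)J(p,k)-\frac18\bar\nu(k)\bar\nu(p)R^2]$ |
| $\frac12{\rm Tr}[s\theta s\bar\theta]$ | $\frac14{\rm Tr}[\lvert x\rvert\nu R\nu]$ |

By (6), $-M_0$ is twice the sum of the table, plus (A2), plus the term $-\frac13L'\cdot KL'$ from (A5).

After (A1) is inserted, the terms $L'\cdot KL'$ cancel, since $\frac14+\frac1{12}-\frac13=0$. The kernel of $|x|$ is $2\partial_k{\rm PV}(k-p)^{-1}$, so the traces add up to

$$
\tfrac12{\rm Tr}\big[|x|\nu R\bar\nu\big]=\int_k\nu\,\partial_1J(k,k).
$$

Collecting the other terms shows that $M_0$ is the right side of (14) minus $\beta^2P/6$. With (5), this proves (14) at every order in $z$.

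## Appendix B. Extension to all fugacities

Analyticity is expected in one dimension and is known for related lattice models [18]. We need a bound on the trapped density at complex $z$ that is uniform in the trap size. We prove it by a renewal argument.

Fix $z>0$. Constants may depend on $\beta$, $c$, $\max V$ and, locally uniformly, on $z$. They do not depend on the interval. A "density insertion" means a factor $\sum_j\delta(\omega_j(0)-x)$.

### B.1. Preliminary bounds

Between walls a distance $\ell$ apart,

$$
1\le\Xi\le e^{\beta P\ell},\qquad n(x)\le C\ell. \tag{B1}
$$

For the upper bound on $\Xi$, drop $V\ge0$. The hard-wall partition function is supermultiplicative in $\ell$ and is bounded by the periodic one, whose pressure is $P$ [3].

Applying this bound at $(ez,\beta/2)$ and using Jensen's inequality gives $\langle N\rangle,\langle H\rangle\le C\ell$. Then

$$
n(x)\le\|\sqrt n\|_2\,\|\partial_x\sqrt n\|_2\le(\langle N\rangle\langle H\rangle)^{1/2}\le C\ell.
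$$

Let $Y=\sum_j[1+\alpha({\rm diam}\,\omega_j)^2]$, with $\alpha>0$ small. The unnormalized integral of $e^Y$, with or without a density insertion, is at most $Ce^{C\ell}$. Indeed, if $e^{-I}$ is the interaction weight, then

$$
z^Ne^{-I+Y}\le(z^2/z')^Ne^{-2I}+z'^Ne^{2Y}.
$$

The first term is controlled by (B1) at coupling $2c$. The second describes an ideal loop gas. Brownian bridges have Gaussian tails, so its $m$-strand loops have weight at most $\ell(Cz')^m/m$ and density at most $(Cz')^m$. Both are summable for small $z'$.

### B.2. Cuts

Place a grid on the box, including the walls, with spacing between $d$ and $2d$. Call a grid point a *cut* if no strand touches it. The interaction has zero range, so the weight factorizes at a cut.

Let $\Xi_{il}$ be the partition function with walls at grid points $i<l$. Let $\Xi^\circ_{il}$ be its part with no interior cut, and $\Xi^{\circ x}_{il}$ the same part with a density insertion. We claim that, for small $d$ and some $\gamma>0$,

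$$
\Xi^\circ_{il}+\Xi^{\circ x}_{il}\le Ce^{-2\gamma(l-i)}\,\Xi_{il}. \tag{B2}
$$

Take $m=\lfloor\ell/3D\rfloor$ disjoint windows of length $3D$, where $\alpha D^2\ge1$. Call a window *good* if:

- at most $\alpha D^2$ strands meet it; and
- every strand that meets its middle third is contained in it.

A strand meets at most $2+{\rm diam}\,\omega/3D$ windows, and it violates the second condition only if its diameter is at least $D$. So at most $6Y/(\alpha D^2)$ windows are bad.

If half the windows are bad, then $Y\ge\alpha D^2m/12$. For large fixed $D$, the bound on $e^Y$ shows that such configurations have weight at most $Ce^{-\ell}$, with or without the insertion.

Now condition on all positions at $\tau=0$ and on all strands not contained in a window. This determines which windows are good. The strands inside different windows are conditionally independent.

For $d$ small enough, each good window has a grid point $x_*$ in its middle third at distance at least $d$ from all endpoints. No fixed strand touches $x_*$. The number of particles to its left is the same at $\tau=0$ and $\tau=\beta$. Hence some pairing of the remaining initial and final points respects the two sides of $x_*$.

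The Dirichlet heat kernel at time $\beta$, on an interval of length between $D$ and $3D$, is comparable to the product of the distances of its arguments from the boundary. The free weight of our pairing, with $x_*$ avoided, is therefore at least a fixed fraction of the window's total free weight.

Each of these confined bridges has probability density at most $C/\sqrt{\min(\tau,\beta-\tau)}$ at time $\tau$. Its expected contact interaction with any other path is thus bounded. The number of strands and the potential are also bounded. By Jensen's inequality, $x_*$ is a cut with conditional probability at least some $\epsilon>0$.

The density insertion depends only on the conditioning data. The left side of (B2) is therefore at most $(1+C\ell)(1-\epsilon)^{m/2}\,\Xi_{il}+Ce^{-\ell}$, which proves the claim.

### B.3. Complex fugacity

For $\zeta=(\zeta_1,\zeta_2)\in\mathbb C^2$, define

$$
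A_{il}=\Xi^\circ_{il}(ze^{\zeta_1})+\zeta_2\,\Xi^{\circ x}_{il}(ze^{\zeta_1}),\qquad Q_i=\sum_{l>i}A_{il}Q_l,
$$

with $Q=1$ at the right wall. Decomposing at the cuts shows that, at the left wall,

$$
Q_0=\Xi\,[1+\zeta_2n(x)],
$$

where $\Xi$ and $n$ are taken at fugacity $ze^{\zeta_1}$.

Let a superscript $0$ denote $\zeta=0$. Put $q_i=Q_i/Q_i^0$ and $p_{il}=A_{il}Q_l^0/Q_i^0$, so that $q_i=\sum_lp_{il}q_l$.

The weights in (B2) are power series in $z$ with nonnegative coefficients. Convexity and (B1) give $\Xi_{il}(ze^r)\le e^{Cr\ell}\,\Xi_{il}(z)$ for $0\le r\le1$. Also $\Xi_{il}Q_l^0\le Q_i^0$. Hence (B2) and Cauchy's estimate give, for small $\zeta$,

$$
|p_{il}|\le Ce^{-\gamma(l-i)},\qquad |p_{il}-p_{il}^0|\le C|\zeta|e^{-\gamma(l-i)}. \tag{B3}
$$

The matrix $p^0$ is stochastic. Half of each row's mass lies within a bounded range, where $A_{il}^0\le C$ and $Q_l^0\le Q_{i+1}^0$. Thus $Q_i^0\le CQ_{i+1}^0$, and $p^0_{i,i+1}\ge\epsilon'>0$.

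Start two $p^0$-walkers at $i$ and $i+1$, and always move the one behind. It closes a gap $j$ exactly with probability at least $\epsilon'^j$. Any overshoot has a uniform exponential tail by (B3). The walkers therefore meet within distance $m$ with probability $1-o_m(1)$, where $o_m(1)\to0$ uniformly as $m\to\infty$.

We now show by downward induction that $q_l\neq0$ and $|\ln(q_l/q_{l+1})|\le\vartheta$, for a small fixed $\vartheta<\gamma/2$. Assume this for $l>i$. Let $l_*$ be $i+m$, or the right wall if that comes first. Iterating the recursion until it reaches or passes $l_*$ gives

$$
q_j=\sum_{l\ge l_*}\pi_{jl}q_l,\qquad j=i,\ i+1.
$$

Here $\pi^0_{jl}\le Ce^{-\gamma(l-l_*)}$ with $C$ independent of $m$, and $|\pi_{jl}-\pi^0_{jl}|\le C_m|\zeta|e^{-\gamma(l-l_*)}$. By the coupling, the two rows of $\pi^0$ differ by $o_m(1)$ in total variation. Therefore

$$
\frac{q_j}{q_{l_*}}=1+O(\vartheta)+O_m(|\zeta|),\qquad \frac{q_i-q_{i+1}}{q_{l_*}}=o_m(1)+O_m(|\zeta|).
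$$

Choosing $\vartheta$ small, then $m$ large, then $\zeta$ small closes the induction.

Thus $\Xi\,[1+\zeta_2n(x)]\ne0$ for all $|\zeta_1|,|\zeta_2|\le r$, with $r>0$ independent of the box. It follows that $\Xi\ne0$ and $|n(x)|\le1/r$.

### B.4. Continuation of the expansion

Fix $z_1>0$ and the scaled position $\lambda x$, and write $n_\lambda(z)$ for the density. By Sec. 2, Sec. B.3 and compactness, $n_\lambda$ is analytic and uniformly bounded on a connected neighbourhood $\mathcal D$ of $[0,z_1]$. On a disc around zero it has an expansion $\sum_jn_j(z)\lambda^j$ to all orders.

We use the two-constants theorem. An analytic function that is $O(1)$ on $\mathcal D$ and $O(\lambda^m)$ on the disc is $O(\lambda^{\kappa m})$ on any compact subset of $\mathcal D$. The exponent $\kappa>0$ depends only on the sets.

For $m\ge j$, choose numbers $c_i$ such that $\sum_{i=0}^mc_i2^{-il}=\delta_{lj}$ for $0\le l\le m$. Put

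$$
E_\lambda=\lambda^{-j}\sum_{i=0}^mc_i\,n_{\lambda/2^i}.
$$

This is $O(\lambda^{-j})$ on $\mathcal D$ and equals $n_j+O(\lambda^{m+1-j})$ on the disc. Hence $E_\lambda-E_{\lambda/2}=O(\lambda^{\kappa(m+1)-j})$ on compact sets. For large $m$, the sequence $E_{2^{-l}}$ converges uniformly, and it continues $n_j$ analytically to a neighbourhood of $[0,z_1]$.

Apply the two-constants theorem once more, to $n_\lambda-\sum_{j\le m}n_j\lambda^j$ with $m$ large. Since $n_1=n_3=0$, we obtain

$$
n_\lambda=n_0+\lambda^2n_2+O(\lambda^4)\qquad\text{on }[0,z_1].
$$

Near $z=0$, the coefficients $n_0$ and $n_2$ are those given by (3) and (14). Those expressions are analytic along $[0,z_1]$, so they agree throughout. All estimates are uniform for $\lambda x$ in compact subsets of $(-1,1)$, which completes the proof of the theorem. ∎
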